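\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{How Fast a Forgetting Memory Loses its Attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the volume of the basin of attraction of a pattern, as a
function of its age, in Parisi's network with bounded synapses.
Simulations had indicated an exponential decay. We use the original
learning rule, with $N$ neurons and a small fixed bound $A$, so that
the capacity is proportional to $N$. We prove that the probability that
a random start reaches the pattern of age $x\tau$, $\tau=8A^2N/\pi^2$,
in a bounded number of sweeps is $\exp[-\tau(I(x)+o(1))]$, where $o(1)$
vanishes with $A$, and we determine $I$. The decay is not a simple
exponential: $I$ grows like $x^{3/2}$ for recent patterns and like
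$xe^x$ for old ones. With no limit on the number of sweeps we prove the
same lower bound and, for old patterns, a doubly exponential upper bound.
\end{abstract}

\maketitle

The Hopfield model \cite{hopfield} stores a number of random patterns
proportional to the number $N$ of neurons, but it loses all of them if
it is taught too many \cite{ags}. Parisi \cite{parisi} removed this
catastrophe by clipping the synapses at a threshold $A$. The network
then keeps the recent patterns and drops the old ones, as in the
palimpsest schemes of \cite{palimpsest}.

The statics of this model is well studied. Van Hemmen, Keller and
K\"uhn \cite{vkk} solved it with replicas and found the weight of a
pattern of given age. Lepre \cite{lepre} has recently described it as a
weighted Hopfield model plus a Gaussian spin glass, and has obtained its
replica symmetric phase diagram. Unlearning has been found numerically
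to increase its capacity \cite{mrz}. The dynamics of forgetting has been
solved in strongly diluted asymmetric networks \cite{diluted}. For the
Hopfield model there are rigorous results on energy barriers and on
attraction from nearby configurations \cite{newman,komlos}. None of
these works gives the fraction of configuration space that flows to a
given pattern. Marinari \cite{marinari} measured it in Parisi's model,
with up to 800 neurons, and concluded that it falls exponentially with
the age. We know of no later analytic result on this quantity.

In this note we will compute its exponential order for small $A$. We
will use neither replicas nor a Gaussian substitute for the clipped
couplings. The main text analyzes the dynamics, and the Supplemental
Material (SM) at the end proves the probabilistic estimates that it uses.

\textit{Model and Parameters} --- The neurons are $\sigma_i=\pm1$. The
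network has seen an infinite stream of independent uniform patterns, and
$\xi^k\in\{\pm1\}^N$ is the one of age $k=0,1,\dots$. We measure the
synapses in units of the learning step, $K_{ij}=\sqrt N J_{ij}$, with
$K_{ii}=0$. Showing a pattern $\xi$ replaces $K_{ij}$ by
$K_{ij}+\xi_i\xi_j$, clipped to $[-L,L]$, where
$L=\lceil A\sqrt N\rceil$. We set
\[
\alpha=8A^2/\pi^2,\qquad \tau=\alpha N .
\]

We lower the energy by Hopfield's random sequential rule
(Ref.~\cite{marinari} describes its own minimization as a steepest
descent). At rate one each neuron takes the value $\sgn h_i$, where
$h_i=N^{-1}\sum_jK_{ij}\sigma_j$ and $\sgn h_i=\sigma_i$ if $h_i=0$. One
unit of time is one sweep. The starting configuration is uniform.

We fix a tolerance $0<\epsilon\le1/32$, which includes the value $0.02$
of \cite{marinari}. For a given sample of patterns, $V_k^T$ is the
probability that the network comes within $\epsilon N$ spins of
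$\pm\xi^k$ by time $T$. Similarly, $V_k^{\rm fin}$ is the probability
that its final fixed point is within $\epsilon N$ spins of $\pm\xi^k$. A
statement holds for \emph{typical} samples if its probability tends to
one as $N\to\infty$ at fixed $A$.

The weight of a pattern of age $x\tau$ and the variance of the clipping
noise are \cite{vkk,lepre}
\begin{equation}\label{w}
w(x)=\frac8{\pi^2}\sum_{j\ \rm odd}\frac{e^{-j^2x}}{j^2},\qquad
s^2=\frac{\pi^2}{24}-\int_0^\infty w^2\,dx\simeq0.064 .
\end{equation}

\textit{The Basin of Attraction as a Function of the Age} --- For a
measurable profile $0<q(x)\le1$ define
\[
v_q(S)=s^2+\int_0^\infty q(x)\,w(x)^2e^{2w(x)S}dx,\qquad
G(y)=\frac1y\int_0^ye^{(y^2-z^2)/2}dz=\sum_{j\ge0}\frac{y^{2j}}{(2j+1)!!}.
\]
We say that the pair $(n_0,q)$ \emph{explodes} at weight $w$ if the
solution of
\begin{equation}\label{ode}
\frac{dn}{dS}=w\,n\,G(y),\qquad y=\frac{wn}{\sqrt{v_q(S)}},\qquad n(0)=n_0>0,
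\end{equation}
diverges at a finite $S$. Let $\phi(q)=(q-1-\ln q)/2$ and
\begin{equation}\label{rate}
I(x)=\inf\Big\{\frac{n_0^2}2+\int_0^\infty\phi(q(x'))\,dx'\ :\
(n_0,q)\text{ explodes at weight }w(x)\Big\}.
\end{equation}
We call the quantity being minimized the \emph{cost}. A start can favor
a pattern by having a large overlap $n_0\sqrt\alpha$ with it. It can also
do so by having overlaps with the other patterns whose variance is
reduced by the factor $q$. The cost is the entropy lost in these two
ways.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $x>0$ and $\eta>0$, and let
$k=\lfloor x\tau\rfloor$. There is $A_0>0$ such that, for $A<A_0$ and
typical samples,
\begin{equation}\label{main}
e^{-\tau(I(x)+\eta)}\le V_k^T\le e^{-\tau(I(x)-\eta)}
\qquad\text{for }\ \ln(1/\epsilon)\le T\le\ln(1/A).
\end{equation}
The lower bound also holds for $V_k^{\rm fin}$. If $w(x)<1/4$ and $x_-$
is defined by $w(x_-)=4w(x)$, then
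\begin{equation}\label{fin}
V_k^{\rm fin}\le e^{-\tau(I(x_-)-\eta)} .
\end{equation}
The function $I$ is positive and nondecreasing, and
\begin{equation}\label{asym}
I(x)\sim\frac6{\pi^{3/2}}\,x^{3/2}\quad(x\to0),\qquad
I(x)\sim\frac{\pi^4}{192}\,x\,e^x\quad(x\to\infty).
\end{equation}}

In the original variables the first limit reads
\begin{equation}\label{recent}
\ln V_k^T\simeq-\frac3{\sqrt{2\pi}}\,\frac{k^{3/2}}{A\sqrt N}.
\end{equation}

In the proof, $C$ and $c$ are positive constants that may depend on
$x,\eta,\epsilon$, but not on $A$ or $N$. The symbol $o(1)$ refers to
$N\to\infty$ followed by $A\to0$. We take $\eta$ small, and it suffices
to prove the bounds with a fixed multiple of $\eta$. An event is
\emph{negligible} if in typical samples its probability is below
$e^{-\tau(I(x)+1)}$.

We will often use three properties of (\ref{ode}). The function
$\rho=\frac12d\ln v_q/dS$ is nondecreasing and lies in $[0,1]$, and
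$d\ln y/dS=wG(y)-\rho$. It follows that
\begin{equation}\label{crit}
wG(y)\le\rho\ \text{ at some }S\ \Rightarrow\ \text{no explosion},\qquad
wG(y)\ge2\ \text{ at some }S\ \Rightarrow\ \text{explosion}.
\end{equation}
Finally, for bounded cost and fixed $x_1>0$, Jensen's inequality gives
$\int_0^{x_1}q\ge c$, and hence
\begin{equation}\label{vlow}
v_q(S)\ge c\,e^{2w(x_1)S}.
\end{equation}

\textit{Overlaps and Local Fields} --- We follow the
$P=\lceil\tau\ln^2(1/\alpha)\rceil$ most recent patterns. Let
$\xi_i\in\{\pm1\}^P$ collect their values at neuron $i$. The weights
$w_k=\E K_{ij}\xi_i^k\xi_j^k$ are nonincreasing, and they converge
uniformly to $w(k/\tau)$. Let $W={\rm diag}(w_k)$, $\|p\|_W^2=p\cdot Wp$,
and
\[
m=\frac1N\sum_i\xi_i\sigma_i,\qquad \beta=\frac1N\sum_i\xi_i\sgn h_i .
\]
The mean drift of $m$ is $\beta-m$, as it is for finitely many patterns
\cite{coolen}. This suggests the variables
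\[
u=\frac{e^t-1}{\sqrt\alpha},\qquad
n(u)=\frac{m(0)}{\sqrt\alpha}+\int_0^u\beta\,du',\qquad a=Wn .
\]
With $\xi$ uniform on $\{\pm1\}^P$ and $z$ a standard Gaussian, put
\[
\Phi(p)=\E|\xi\cdot p|,\quad \psi(y)=\E\sgn(y+sz),\quad
b(p)=\E\,\xi\,\psi(\xi\cdot p),\quad \chi(p)=\E\,\psi'(\xi\cdot p).
\]
In the SM we prove the following, with $c_0=1/100$.

(A) In typical samples, for every $\sigma$ and every $p\in\mathbb R^P$,
\[
\max(m\cdot p,\ \beta\cdot p)\le\Phi(p)+\alpha^{c_0}\|p\|,\qquad
\beta\cdot Wm\ge\Phi(Wm)-\alpha^{c_0}\|Wm\|-C\sqrt\alpha,
\]
and the energy per neuron is $-\|m\|_W^2/2+O(\sqrt\alpha)$.

(B) Outside a negligible event, $\|n(0)\|_W\le C$,
$\|n(0)\|\le C\ln(1/\alpha)$, and
$\|e^tm/\sqrt\alpha-n\|\le\alpha^{c_0}(1+u)$ for $t\le2\ln(1/A)$.

(C) Outside a negligible event, $\|\beta-b(a)\|\le\alpha^{c_0}$ for
$u\le\alpha^{-c_0}$.

From now on we assume these bounds. In particular $\|m\|$ and
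$\|\beta\|$ are at most $1+\alpha^{c_0}$, and
\begin{equation}\label{sub}
\|a\|\le C(1+u),\qquad \beta\cdot a\ge\Phi(a)-C-C\alpha^{c_0}(1+u).
\end{equation}

\textit{The First Spin Flips} --- Let $\gamma=c_0/4$. We call pattern $j$
\emph{light} if $|n_j(0)|\le\alpha^\gamma$ and \emph{heavy} otherwise. A
subscript $\cL$ denotes restriction to the light patterns. With
$\chi=\chi(a)$, define
\[
S(u)=\int_0^u\chi\,du',\qquad v(u)=s^2+\|a_\cL\|^2 .
\]
In this section $u$ and $e^S$ are at most $\alpha^{-\gamma/20}$.

The function $y\mapsto\E\psi(y+\sum_{l\ne j}\xi^la_l)$ is odd and has a
bounded third derivative. At $y=a_j$ its value is $b_j$ and its
derivative is $\chi$. Therefore $b_j=\chi a_j+O(|a_j|^3)$. While the
light components stay below $2\alpha^\gamma e^S$, (C) gives
$dn_\cL/du=\chi Wn_\cL$ up to an error of norm $C\alpha^{37\gamma/20}$.
Integrating, we find
\begin{equation}\label{light}
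\|n_\cL(u)-e^{SW}n_\cL(0)\|\le\alpha^{3\gamma/2},
\end{equation}
and this in turn keeps the light components below that level.

Now let $j$ be heavy. Replace the light $\xi^l$ by Gaussians, one at a
time (Lindeberg's method). Three moments match, so $b_j$ and $\chi$
change by at most $C\sum_\cL a_l^4\le C\alpha^{9\gamma/5}$. The field
without pattern $j$ is then a Gaussian of variance $v$ plus an
independent symmetric variable $H$, due to the other heavy patterns. Its
density is
\[
D(y)=(2\pi v)^{-1/2}e^{-y^2/2v}\ \E\big[e^{-H^2/2v}\cosh(yH/v)\big],
\]
and $|b_j|=2\int_0^{|a_j|}D$, $\chi=2D(a_j)$. The expectation in $D$ is
nondecreasing in $|y|$. As long as $|a_j|/\sqrt v$ is bounded we obtain
\begin{equation}\label{heavy}
\frac{d|n_j|}{du}\le\chi\,|a_j|\,G\big(|a_j|/\sqrt v\big)+O(\alpha^{7\gamma/4}),
\end{equation}
with equality if $j$ is the only heavy pattern. This is the origin of
(\ref{ode}). It also shows that other heavy patterns cannot help
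pattern $j$.

\textit{How a Pattern Wins} --- We prove the lower bounds. Take a pair
$(n_0,q)$ of cost at most $I(x)+\eta$ that explodes at weight $w(x)$,
at $S=S_*$. By (\ref{crit}), explosion survives small changes of $n_0$,
of $w$, and of $v_q$ on $[0,S_*+1]$. We may thus set $q=1$ beyond a large
$x_*$, and replace $q$ by its averages $q_B$ over short blocks $B$ that
partition $[0,x_*]$. By convexity this does not raise the cost.

Let $\mathcal E$ be the set of vectors $n(0)$ such that
$n_0\le n_k\le n_0+1$ and, for the patterns $j\ne k$,
\[
|n_j|\le\frac{\alpha^\gamma}2,\qquad
\sum_{j/\tau\in B}n_j^2\le q_B|B|\ \text{ for all }B,\qquad
\sum_{j/\tau>x_*}w_jn_j^2\le2\int_{x_*}^\infty w .
\]
When we average over samples, the $\sqrt\tau\,n_j(0)$ are independent
normalized sums of $N$ signs. Cram\'er's bound for their squares, and the
binomial tail for $n_k$, give $\mathcal E$ an averaged probability of at
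least $e^{-\tau(I(x)+2\eta)}$. We show in the SM that then, in typical
samples, $n(0)$ is within distance $\alpha^\gamma/2$ of $\mathcal E$ with
probability at least $e^{-\tau(I(x)+3\eta)}$.

For such a start $k$ is the only heavy pattern. By (\ref{light}), $v$
exceeds $v_q(S)$ on $[0,S_*+1]$ by an amount that we can make as small as
we wish. Moreover $\chi\ge c$ while $a_k/\sqrt v$ is bounded. Equality in
(\ref{heavy}) shows that $a_k/\sqrt v$ reaches any prescribed value at a
bounded $u$. Given a small $\zeta>0$, the trajectory therefore enters the
region
\[
a_k\ge\zeta^{-4},\qquad \|a_\perp\|\le\zeta a_k ,
\]
where $\perp$ denotes the components other than $k$.

The trajectory stays in this region. For $p_k>0$ we have
\begin{equation}\label{quartic}
0\le\Phi(p)-p_k=\E\big(|\xi\cdot p_\perp|-p_k\big)_+\le3\|p_\perp\|^4/p_k^3 .
\end{equation}
Apply (A) to all $p$ with $\|p-a\|=\zeta a_k$, and subtract (\ref{sub}).
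If $\hat e_k$ is the $k$th unit vector, the result is
\[
\|\beta-\hat e_k\|\le C\zeta^3+C(1+\alpha^{c_0}u)/(\zeta a_k).
\]
For small $\zeta$ this makes $a_k$ grow linearly in $u$ and keeps the
right side of order $\zeta^3$. The region is then invariant, and (B) gives
\[
m_k(t)\ge(1-C\zeta^3)(1-e^{-t})-o(1).
\]
At $t=\ln(1/\epsilon)$ this exceeds $1-2\epsilon$, which proves the
lower bound in (\ref{main}).

For the final state we use an energy barrier, as in \cite{newman}. Let
$\epsilon_1<\epsilon$ be small compared with $w(x)^2$, and suppose that
$m_k=1-2\epsilon_1+o(1)$. Use (A) and (\ref{quartic}) with
$p=\hat e_k+\epsilon_1^{1/4}m_\perp/\|m_\perp\|$. This gives
$\|m_\perp\|\le5\epsilon_1^{3/4}+o(1)$, and so
$\|m\|_W^2\le w_k(1-\epsilon_1)^2-c$. All these configurations have a
higher energy than any configuration with $m_k\ge1-\epsilon_1$. For small
$\zeta$ our trajectory reaches $m_k\ge1-\epsilon_1$ in a bounded time,
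and it can never leave the barrier. This proves the lower bound for
$V_k^{\rm fin}$. The same barrier shows that all the $x\tau$ latest
patterns are recognized in the sense of \cite{marinari}.

\textit{How a Pattern Loses} --- Fix $J<I(x)$. The infimum (\ref{rate})
is continuous from above in the weight (SM). We can therefore choose
$w(x)<w'<w''<1$ such that no pair of cost at most $J$ explodes at weight
$w''$. Choose $\zeta,\Delta\in(0,1/2)$ with
\[
(1+\zeta)w'+\Delta\le(1-\zeta)^2w'' .
\]
We call pattern $j$ \emph{old} if $w_j\le w'$.

We associate a pair $(n_0,q)$ with each start. We let $n_0$ be the larger
of $\eta$ and $\max_{\rm old}|n_j(0)|$. On each block $B$ of $[0,x_*]$ we
put
\[
q_B=\min\Big(1,\ |B|^{-1}\!\!\sum_{j\ {\rm light},\ j/\tau\in B}\!\!n_j(0)^2\Big),
\]
and we put $q=1$ beyond $x_*$. Averaged over samples,
$\Pr(|n_j(0)|\ge y)\le2e^{-\tau y^2/2}$, and Chernoff's bound gives
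$\Pr(q_B\le y)\le e^{-\tau|B|\phi(y)+o(\tau)}$ for $y\le1$. Different
blocks are independent, and a heavy pattern does not contribute to its
block. We sum over the index that attains $n_0$ and over a finite grid of
values of the partial costs. The averaged probability that the cost
exceeds $J$ is then at most $e^{-\tau(J-\eta)}$. By Markov's inequality
it is at most $e^{-\tau(J-2\eta)}$ in typical samples. It remains to show
that a start of cost at most $J$ does not reach pattern $k$.

Take the blocks so short that $w$ varies by a relative amount less than
$\zeta/2$ in each. By (\ref{vlow}) with $x_1=1$, we can take $x_*$ so
large that the ages beyond $x_*$ contribute at most $\zeta v_q$ to $v_q$.
Then (\ref{light}) gives
\begin{equation}\label{vcomp}
(1-\zeta)^4\,v_q((1-\zeta)S)\le v\le Ce^{2S},\qquad \|a_\cL\|\ge c .
\end{equation}
Since $\sqrt v\le C(1+u)$, Eqs.~(\ref{vlow}) and (\ref{vcomp}) keep $e^S$
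below $\alpha^{-\gamma/20}$ for $u\le u_1=\alpha^{-\gamma w(1)/50}$. The
analysis of the first spin flips thus applies up to $u_1$.

Let $\hat n$, $\hat y$ be the solution of (\ref{ode}) at weight $w''$,
evaluated at $(1-\zeta)S$. It does not explode, so $\hat y\le C$ by
(\ref{crit}). For an old pattern put
$U_j=|n_j(0)|\,\hat n\,e^{-\Delta S}/n_0$. Our choice of $\zeta$ and
$\Delta$ gives
\[
dU_j/dS\ge(1+\zeta)\,w'\,G(\hat y)\,U_j .
\]
Suppose that $j$ is heavy. While $|n_j|\le(1+\zeta)U_j$, we have
$|a_j|/\sqrt v\le\hat y$ by (\ref{vcomp}), and so (\ref{heavy}) gives
$d|n_j|/du\le dU_j/du+O(\alpha^{7\gamma/4})$. The integrated error is
much smaller than $\alpha^\gamma\le U_j$, and the bound persists. If $j$
is light we use (\ref{light}) and $e^{w_jS}|n_j(0)|\le U_j$. Altogether,
in the Euclidean norm and in the $W$ norm,
\begin{equation}\label{old}
\|n_{\rm old}(u)\|\le C\,\|n(0)\|\,\sqrt v\,e^{-\Delta S}+\alpha^{3\gamma/2}.
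\end{equation}

We draw two consequences for $u\le u_1$. First,
$\sqrt v\,e^{-\Delta S}\le Cv^{(1-\Delta)/2}$ by (\ref{vcomp}). Second,
(\ref{old}) and $\|a\|\ge c$ give $\|n\|_W\le C\|a\|$. On the other hand
$d\|n\|_W^2/du=2\beta\cdot a\ge c\|a\|$, by (C) and because
$|\xi\cdot a|\ge\|a\|/2$ with probability at least $c$. Hence
\begin{equation}\label{exit}
\|n_{\rm old}\|\le C\ln(1/\alpha)\,(1+u)^{1-\Delta},\qquad \|n\|_W\ge cu .
\end{equation}

\textit{The Late Times} --- The old patterns have now fallen behind. We
must exclude that pattern $k$ comes back through a sequence of mixed
states. Put
\[
\ell=\ln u,\qquad \bar m=n/u,\qquad \bar a=W\bar m,\qquad
Q=\|\bar m\|_W^2,\qquad X=\|\bar m\|_\infty .
\]
A prime on these quantities denotes $d/d\ell$, so that
$\bar m'=\beta-\bar m$. We consider $u\ge\sqrt{u_1}$ and
$t\le2\ln(1/A)$, a range of $\ell$ of length at most $2\ln(1/\alpha)$.
Let $\nu=u_1^{-\Delta/3}$ and $\delta=\nu^{1/20}$; both are positive
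powers of $\alpha$. Writing $\Phi$ for $\Phi(\bar a)$, we have from (A),
(B) and (\ref{sub})
\begin{equation}\label{late}
\|\bar m\|\le1+\nu,\qquad \beta\cdot p\le\Phi(p)+\nu\|p\|,\qquad
\beta\cdot\bar a\ge\Phi-\nu .
\end{equation}

We first study $Q$. By (\ref{late}), $Q'=2(\Phi-Q)+O(\nu)$. Up to
$O(\nu)$ the vector $\bar m$ is an average of past values of $\beta$, so
$Q\le\Phi+O(\nu)$. Thus $Q'\ge-C\nu$, and $Q$ is nondecreasing up to
$o(1)$. Now let $\ell-1\le\ell_0\le\ell$ and $\lambda=e^{\ell_0-\ell}$.
The vector $\bar m(\ell)-\lambda\bar m(\ell_0)$ is $1-\lambda$ times an
average of values of $\beta$. Its scalar product with $\bar a(\ell)$ gives
\[
(1-\lambda)(\Phi-Q)\ge\tfrac\lambda2\big[Q(\ell)-Q(\ell_0)
+\|\bar m(\ell)-\bar m(\ell_0)\|_W^2\big]-C\nu ,
\]
and therefore
\begin{equation}\label{diss}
Q'(\ell)\ge\tfrac13\|\bar m(\ell)-\bar m(\ell_0)\|_W^2-C\nu .
\end{equation}

Since $Q$ is bounded, there is a time $\ell_1$ with
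$\sqrt{u_1}\le u\le u_1$ at which $Q'=o(1)$, that is $\Phi=Q+o(1)$. There
(\ref{exit}) gives $Q\ge c$ and $\|\bar m_{\rm old}\|\le\nu$, so
$\|\bar a\|^2\ge w'Q-o(1)$. We always have
$\Phi(p)\ge\|p\|/\sqrt2$ \cite{szarek}. If $X=o(1)$, the central limit
theorem gives $\Phi=\sqrt{2/\pi}\,\|\bar a\|+o(1)$. Hence
\begin{equation}\label{qstart}
Q(\ell_1)\ge\frac{w'}2-o(1),\qquad\text{and}\qquad
Q(\ell_1)\ge\frac{2w'}\pi-o(1)\quad\text{if }X(\ell_1)\le\sqrt\delta .
\end{equation}

This already proves (\ref{fin}). We apply the argument above with $x_-$
in place of $x$, so that $w'>4w(x)$. At $t=\ln(1/A)$ we have
$m=\bar m+o(1)$, and afterwards the energy cannot increase. The final
state therefore has $\|m\|_W^2\ge w'/2-o(1)$. At a fixed point $\beta=m$,
so (A) gives $\|Wm\|\le\sqrt2\|m\|_W^2+o(1)$. If $|m_k|\ge15/16$, then
$\|m_\perp\|^2\le1/8$, and
\[
\|m\|_W^2\le w_k+\|Wm\|\,\|m_\perp\|\le w_k+\tfrac12\|m\|_W^2+o(1).
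\]
This would give $\|m\|_W^2\le2w(x)+o(1)$, a contradiction.

For the sharp bound (\ref{main}) we need two more facts.

\emph{(i) While $X\ge\delta$, weaker patterns do not overtake stronger
ones.} A pattern that ever has $|\bar m_j|\ge\delta/2$ contributes at
least $c\delta^3$ to $\int\|\bar m\|^2d\ell$. There are thus at most
$C\delta^{-3}\ln(1/\alpha)$ such patterns. Any fixed interval of weights
then contains a threshold $w_*$ such that none of them has its weight in
$(w_*,w_*+\delta^4)$. Let $Y_+$ and $Y_-$ be the maxima of $|\bar m_j|$
over $w_j>w_*$ and over $w_j\le w_*$, attained at $j_+$ and $j_-$.

Suppose that $X\ge\delta$ and $\delta^5/8\le Y_--Y_+\le\delta^5/4$. The
gap in the weights gives $|\bar a_{j_+}|-|\bar a_{j_-}|\ge\delta^5/4$.
Let $p$ be $\bar a$ with these two moduli exchanged, so that
$\Phi(p)=\Phi$. With $\tilde\beta_j=\beta_j\sgn\bar a_j$,
Eq.~(\ref{late}) gives
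$\tilde\beta_{j_+}-\tilde\beta_{j_-}\ge-C\nu/\delta^5$. This is an
approximate form of the classical ordering of the Chow parameters of a
threshold function \cite{odonnell}. It follows that
$(Y_+-Y_-)'\ge\delta^5/8-C\nu/\delta^5>0$ almost everywhere in this band.
So, once $Y_+\ge Y_-$, we have $Y_+\ge Y_--\delta^5/4$ for as long as
$X\ge\delta$.

\emph{(ii) The value of $Q$ decides which small overlaps can grow.}
Consider an interval on which $\delta\le X\le\sqrt\delta$. We claim that
\begin{align}
&X\text{ falls from }\sqrt\delta\text{ to }\delta,\text{ with }Y_+\ge X/2
&&\Rightarrow\quad Q\ge2w_*/\pi-o(1)\ \text{ at the end},\label{fall}\\
&X\text{ rises from }\delta\text{ to }\sqrt\delta,\text{ with }Y_-\ge X/2
&&\Rightarrow\quad Q\le2w_*/\pi+o(1)\ \text{ at the beginning}.\label{rise}
\end{align}

Let $\kappa=\sum_j|\bar a_j|^3\le CX$, and recall that
$\|\bar a\|\ge\Phi\ge c$. The derivative of $\Phi(p)$ with respect to
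$|p_j|$ is $\Pr(|\sum_{l\ne j}\xi^lp_l|<|p_j|)$. The Berry--Esseen theorem
evaluates it with an error $O(\kappa)$. Using (\ref{late}) with
$p=\bar a\pm X^2\hat e_j$ we get
$\tilde\beta_j=2|\bar a_j|/(\pi\Phi)+O(\kappa+X^2)$. Let $Z=Y_+$ in case
(\ref{fall}) and $Z=Y_-$ in case (\ref{rise}), and let $j$ attain $Z$.
Then
\begin{equation}\label{lnZ}
(\ln Z)'=\frac{2w_j}{\pi\Phi}-1+O(\kappa/X+X),
\end{equation}
which is always bounded.

Suppose that the conclusion fails by a fixed margin. Since $Q$ is almost
monotone, it fails by almost that margin throughout the interval. Take
$\theta$ small compared with the margin, and call a time \emph{rough} if
$\kappa>3\theta X$. Times with $Q'>\theta$ have bounded total length, so
they change $\ln Z$ by $O(1)$. At all other times that are not rough,
$\Phi=Q+O(\theta)$, and (\ref{lnZ}) shows that $Z$ moves in the wrong
direction: up in case (\ref{fall}), down in case (\ref{rise}).

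At a rough time the components with $|\bar a_j|\ge\theta X$ have total
squared norm at least $\theta$. Until $\bar a$ has moved by
$\sqrt\theta/2$, forward or backward in time, one of them keeps half of
its size. Hence $X$ stays above $\theta/2$ times its value at the rough
time.

Divide the interval into stretches of a large fixed length $\Lambda$.
Suppose that $Q$ increases by at most $\theta_1$ over a stretch and the
following unit of time. Each half unit then contains a time with
$Q'\le4\theta_1$, and (\ref{diss}) shows that $\bar a$ moves by at most
$C\Lambda\sqrt{\theta_1}$. We choose $\theta_1$ so that this is below
$\sqrt\theta/2$. Only $O(1)$ stretches fail this test, and they change
$\ln Z$ by $O(1)$. In each of the others we use the first rough time in
case (\ref{fall}), and the last one in case (\ref{rise}). We find that
$Z$ moves in the required direction by at most a factor $4/\theta$. The
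total progress of $\ln Z$ is therefore at most
\[
2\Lambda^{-1}\ln(1/\alpha)\ln(4/\theta)+O(1).
\]
For large $\Lambda$ this is less than $\frac14\ln(1/\delta)$, while
$\frac12\ln(1/\delta)-\ln2$ is required. This proves (\ref{fall}) and
(\ref{rise}).

We can now finish. Choose thresholds $w_-$ and $w_+$ as in (i), in the
second and in the fourth fifth of the interval $(w(x),w')$. Suppose that
pattern $k$ is reached at a time $t\le T$. By (B) this happens after
$\ell_1$, and at that moment $|\bar m_k|$ is the largest overlap by a
fixed margin. If $X>\delta$ at $\ell_1$, the largest overlap there does
not belong to an old pattern. By (i), $X$ must therefore be at most
$\delta$ at some time between $\ell_1$ and the retrieval.

At the first such time $Q\ge2w_+/\pi-o(1)$. This follows from
(\ref{qstart}) if $X(\ell_1)\le\sqrt\delta$, and otherwise from (i) and
(\ref{fall}) with $w_*=w_+$. After the last such time, (i) with
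$w_*=w_-$ shows that $Y_->Y_+$ until the retrieval. Then (\ref{rise})
gives $Q\le2w_-/\pi+o(1)$. Since $Q$ cannot decrease by more than $o(1)$,
this is a contradiction. The upper bound in (\ref{main}) is proved.

\textit{Recent and Old Patterns} --- Increasing $w$ favors explosion, so
$I$ is nondecreasing. Its positivity will follow from (\ref{asym}), which
we now prove. Here $w=w(x)$, and $o(1)$ refers to the limit in $x$.

Let $x\to0$. Poisson summation in (\ref{w}) gives
$d\equiv1-w\sim c_1\sqrt x$, with $c_1=4/\pi^{3/2}$. For the profile
$q=1$ it follows that $v_1(S)\sim e^{2S}/(2c_1^2S^2)$ at large $S$. Put
$\tilde n=ne^{-wS}$ and $\omega=w^2e^{2wS}/v_q$. Then
$y^2=\omega\tilde n^2$, and (\ref{ode}) becomes
\begin{equation}\label{inv}
\frac{d}{dS}\,\tilde n^{-2}=-2w\,\omega\,\frac{G(y)-1}{y^2}.
\end{equation}
The last ratio is at least $1/3$, and it tends to $1/3$ as $y\to0$. For
$q=1$ we have $\int\omega\,dS\sim c_1^2/(2d^3)$. Explosion thus occurs
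for $n_0^2=(1+o(1))\,3d^3/c_1^2$.

Conversely, let the cost be $O(d^3)$. Since $\phi(q)\ge(1-q)^2/4$, the
Cauchy--Schwarz inequality gives $v_1-v_q\le Cd^{3/2}e^{2S}/(1+S)$. Hence
$v_q=(1-o(1))v_1$ for $S\le S_1=d^{-5/4}$. The convexity of $\ln v_q$
then gives $\rho\ge1-d/2$ for $S\ge S_1$, where $\omega$ decays at least
at rate $d$. So $\int\omega\,dS\sim c_1^2/(2d^3)$ again, and
$\omega\le C/d^2$.

Suppose that $n_0^2\le(1-\theta)\,3d^3/c_1^2$ for a fixed $\theta>0$.
While $\tilde n^2\le2n_0^2/\theta$ we have $y=o(1)$. Then (\ref{inv})
gives $\tilde n^{-2}\ge(\theta-o(1))n_0^{-2}$, so the bound persists and
there is no explosion. We conclude that $I\sim3d^3/(2c_1^2)$, which is
the first formula in (\ref{asym}).

Now let $x\to\infty$. Take $n_0=w^{-1/2}$ and $q(x')=e^{-2w(x')S_0}$, so
that $v_q\le\pi^2/24$ for $S\le S_0$. Comparison with the equation at
constant variance gives explosion before
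$S_0=[\frac12\ln(1/w)+C]/w$. Since $\int_0^\infty w(x')dx'=\pi^2/12$, the
cost is at most $1/(2w)+\pi^2S_0/12$.

Conversely, any pair of smaller cost has $wn_0\le C\sqrt{w\ln(1/w)}$.
Since $v_q\ge s^2$, the same comparison gives $y\le1$ up to
$S_2=(1-o(1))\ln(1/w)/(2w)$. By (\ref{crit}), explosion requires
$\rho(S_2)<wG(1)$, and hence $\ln v_q(S_2)\le C\ln(1/w)$. Jensen's
inequality on a fixed interval $[0,x_*]$ then gives
\[
\int_0^{x_*}\phi(q)\,dx'\ge S_2\int_0^{x_*}w(x')\,dx'-O(\ln(1/w)).
\]
As $x_*$ is arbitrary, $I\sim\pi^2\ln(1/w)/(24w)$. With
$w\sim8e^{-x}/\pi^2$ this is the second formula in (\ref{asym}).

\textit{Conclusions} --- We have obtained the exponential order of the
basin of attraction of a pattern of given age in Parisi's memory, at a
small capacity per neuron. The basins do collapse with age, as found
numerically in \cite{marinari}, but the law is not a simple exponential.
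For recent patterns it is (\ref{recent}). The power $3/2$ comes from the
square-root cusp of $w(x)$, which is due to the synapses that sit close
to their bound. For old patterns the decay is doubly exponential, even
though they are still protected by energy barriers.

The theorem has three limits. It concerns small $A$, and we have not
estimated $A_0$, so we make no quantitative claim at $A\simeq0.4$, near
the maximal capacity. Its error $\eta\tau$ does not resolve ages $o(N)$
at fixed $A$. Finally, the two bounds match for up to $\ln(1/A)$ sweeps,
whereas for unlimited time the upper bound (\ref{fin}) needs $w(x)<1/4$
and loses a factor that tends to four in the exponent. We expect $I(x)$
to be the exact rate for unlimited time too, but we have not proved it.

\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

We use the following form of concentration in a product of $N$
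probability spaces \cite{mcdiarmid}. If a set has probability at least
$e^{-Nf^2/2}$, the points at Hamming distance more than $fN$ from it have
probability at most $e^{-Nf^2/2}$. We take $f=\alpha^{1/4}$ throughout.
Note that $Nf^2$ is much larger than both $\tau$ and $P\ln(1/\alpha)$.
The $N\times P$ matrix with rows $\xi_i$ is denoted by $\Xi$.

\textit{The Weights} --- Let $F_k(y)$ be the mean value of a synapse $k$
presentations after it had the value $y$. The increments
$d_k(y+\frac12)=F_k(y+1)-F_k(y)$ satisfy
\[
d_0=1,\qquad d_{k+1}(y)=\tfrac12[d_k(y+1)+d_k(y-1)],
\]
with boundary values $d_k(\pm(L+\frac12))=0$. Thus $d_k$ is the survival
probability of a simple random walk in an interval, and
$0\le d_k\le Ce^{-ck/\tau}$. It is concave, because its second
differences obey the same recursion. Hence
$g_k(y)=\frac12[d_k(y+\frac12)+d_k(y-\frac12)]$ has total variation at
most 2.

Let $K^{(k)}$ be the synapses just before pattern $k$ is shown. Each
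off-diagonal entry is uniform on $\{-L,\dots,L\}$. Telescoping the
conditional means gives the martingale representation
\[
K_{ij}=\sum_{k\ge0}\xi_i^k\xi_j^k\,g_k(K^{(k)}_{ij}).
\]
So $w_k=\E g_k(K^{(k)}_{ij})$ is a survival probability from a uniform
start. It is nonincreasing, and it converges to the Brownian survival
probability (\ref{w}).

\textit{The Residual Couplings} --- Define $R$ by
$h_i=\xi_i\cdot Wm+(R\sigma)_i$. Then $R_{ii}=O(\alpha)$, and for
$i\ne j$
\[
R_{ij}=\frac1N\sum_k\xi_i^k\xi_j^k\,\Gamma^k_{ij},\qquad
\Gamma^k_{ij}=g_k(K_{ij}^{(k)})-w_k\mathbf 1_{k<P},\qquad\Gamma^k_{ii}=0 .
\]
We claim that in typical samples, for $f_0\in\{f,1\}$ and all
$p\in\{0,\pm1\}^N$ with at most $f_0N$ nonzero entries,
\begin{equation}\label{cut}
\|Rp\|_1\le CN\sqrt{\alpha f_0}.
\end{equation}

We first show that typically $\|\Gamma^k\|\le\alpha N$ for all $k$. For
$k\ge P$ this follows from the bound on $d_k$. For $k<P$, the entry
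$\Gamma^k_{ij}$ is a bounded centered function of the signs
$\xi_i^l\xi_j^l$, $l>k$. Reversing one sign moves $K^{(k)}_{ij}$ by at
most 2. Since this variable is uniform and $g_k$ has bounded variation,
all Fourier--Walsh coefficients of the function are $O(1/L)$. The mean of
$\Gamma^k_{12}\Gamma^k_{23}\Gamma^k_{34}\Gamma^k_{41}$ is the sum of
their fourth powers, which is $O(L^{-2})$. Therefore
$N^{-4}\E\,{\rm tr}(\Gamma^k)^4\to0$ uniformly in $k$. Changing the
history of one neuron changes this normalized trace by $O(1/N)$. By the
bounded differences inequality \cite{mcdiarmid} it exceeds $\alpha^4$
with probability at most $e^{-c\alpha^8N}$, and we sum over $k<P$. We may
now replace $\Gamma^k$ by zero whenever the norm bound fails.

Fix $p$ and $p'\in\{\pm1\}^N$. The off-diagonal part of $Np'\cdot Rp$ is
the martingale $\sum_k\xi^k\cdot M_k\xi^k$, where
$M_k={\rm diag}(p')\Gamma^k{\rm diag}(p)$. We have $\|M_k\|\le\alpha N$
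and $\sum_k\|M_k\|_F^2\le C\tau f_0N^2$. For a matrix $M$ with zero
diagonal and independent signs $\xi$, the Hanson--Wright estimate
\cite{rv} states that
\[
\E\,e^{\lambda\xi\cdot M\xi}\le e^{C\lambda^2\|M\|_F^2}
\qquad\text{if }|\lambda|\,\|M\|\le c .
\]
We apply it conditionally to each term, with
$\lambda=1/(N\sqrt{\alpha f_0})$. The off-diagonal part of $p'\cdot Rp$
then exceeds $C_1N\sqrt{\alpha f_0}$ with probability at most
$e^{-(C_1-C)N}$. A sum over the $6^N$ pairs $(p,p')$ proves (\ref{cut}),
since the diagonal adds only $O(\alpha f_0N)$.

Given the history of neuron $i$, the $R_{ij}$, $j\ne i$, are independent
and identically distributed. The variable $NR_{ij}/\sqrt\tau$ is
sub-Gaussian by Azuma's inequality, and
$N^2\E R_{ij}^2=L(L+1)/3-\sum_{k<P}w_k^2$. In typical samples, as
$N\to\infty$, we thus have $\max_{i\ne j}|R_{ij}|\to0$ and, for all $i$,
\begin{equation}\label{rows}
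\alpha^{-1}\sum_{j\ne i}R_{ij}^2=s^2+O(\alpha).
\end{equation}

\textit{Proof of (A)} --- Let $\varphi(y)$ be $|y|$ or $\E|y+sz|$. For
fixed $p$ with $\|p\|\le r$, the average
$N^{-1}\sum_i\varphi(\xi_i\cdot p)$ deviates from its mean by more than
$rf$ with probability at most $2e^{-cNf^2}$, because its terms are
sub-Gaussian. The ball has an $rf$-net with $e^{CP\ln(1/\alpha)}$ points,
and typically $\|\Xi\|\le C\sqrt N$. So the deviation is $O(rf)$ on the
whole ball. Now $m\cdot p$ and $\beta\cdot p$ are at most
$N^{-1}\sum_i|\xi_i\cdot p|$, while
\[
\beta\cdot Wm\ge N^{-1}\sum_i|\xi_i\cdot Wm|-2N^{-1}\|R\sigma\|_1 .
\]
Together with (\ref{cut}) this gives all of (A).

\textit{Proof of (B)} --- Averaged over samples,
$\E\,e^{\tau\|n(0)\|_W^2/4}\le e^{C\tau}$ and
$\E\,e^{\tau\|n(0)\|^2/4}\le e^{CP}$. Markov's inequality gives the
bounds on $n(0)$.

For the last bound it suffices to test the error against the at most
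$5^P$ vectors $p$ of a $\frac12$-net of the unit sphere. Split
$\xi_i\cdot p$ at the level $y_0=\alpha^{-1/20}$. By the exponential
Chebyshev inequality with parameter $y_0/4$, the terms above this level
have $N^{-1}\sum|\xi_i\cdot p|>\alpha$ with probability at most
$e^{-cN\alpha y_0}\ll5^{-P}$. In typical samples they therefore
contribute at most $3\alpha e^t$ to $p\cdot(e^tm-\sqrt\alpha\,n)$.

The other terms contribute a martingale in $t$. Its jumps are at most
$2y_0e^t/N$, and its predictable variance is at most
$2y_0^2(e^{2t}-1)/N$. By Freedman's inequality \cite{freedman}, its
maximum modulus up to time $t$ exceeds $\alpha^{1/20}\sqrt\alpha\,(1+u)$
with probability at most $2e^{-cN\alpha^{7/10}}$. We sum over the net and
over the dyadic values of $1+u$. This proves (B), with
$C\alpha^{1/20}$ in place of $\alpha^{c_0}$.

\textit{Proof of (C)} --- Consider the convex function of $p$
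\[
\Psi(p,\sigma)=\frac1N\sum_i\big|\xi_i\cdot p+(R\sigma)_i/\sqrt\alpha\big|,
\qquad\|p\|\le C\alpha^{-c_0}.
\]
By (\ref{cut}) it changes by $O(\sqrt f)$ when $fN$ spins are reversed,
and by $O(1)$ when any number are. By concentration, $\Psi(p,\sigma(0))$
is within $O(\sqrt f)$ of its mean over $\sigma(0)$, except with
probability $2e^{-Nf^2/2}$. A net makes this uniform in $p$, outside a
negligible event. By (\ref{rows}) and the central limit theorem, the mean
is $N^{-1}\sum_i\E_z|\xi_i\cdot p+sz|+O(\sqrt\alpha)$. By the proof of
(A), this is within $O(\sqrt f)$ of $\Phi_s(p)=\E|\xi\cdot p+sz|$.

Outside a negligible event fewer than $fN$ updates occur while
$u\le\alpha^{-c_0}$. During this time $\Psi(\cdot,\sigma(t))$ is thus
uniformly within $O(\sqrt f)$ of $\Phi_s$. The vector $\beta$ is a
subgradient of $\Psi(\cdot,\sigma(t))$ at $p=Wm/\sqrt\alpha$, and
$b=\nabla\Phi_s$ is Lipschitz. Finite differences of step $f^{1/4}$ give
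$\|\beta-b(Wm/\sqrt\alpha)\|\le C\alpha^{1/16}$. The proof of (B) gives
$\|Wm/\sqrt\alpha-a\|\le C\alpha^{1/25}$, and (C) follows.

\textit{From Averaged to Typical Samples} --- Let
$\Pi(\Xi)=\Pr(n(0)\in\mathcal E\,|\,\Xi)$, whose mean is at least
$e^{-\tau(I(x)+2\eta)}$. Since $\Pi\le1$, the matrices with
$\Pi\ge\E\Pi/2$ have probability at least $e^{-C\tau}$.

Call a matrix regular if all its submatrices with at most $fN$ rows have
squared norm at most $CNf\ln(1/f)$. A union bound over the sets of rows
and over a net shows that irregular matrices have probability at most
$e^{-fN}\ll e^{-C\tau}$. By concentration over the rows, a typical $\Xi$
is regular and differs in at most $fN$ rows from a regular $\Xi'$ with
$\Pi(\Xi')\ge\E\Pi/2$.

For the same $\sigma(0)$, the two vectors $n(0)$ differ by
$(\Xi-\Xi')^{\sf T}\sigma(0)/(N\sqrt\alpha)$. By Hoeffding's inequality
and a net, its norm exceeds $\alpha^\gamma/2$ with probability at most
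\[
2\cdot5^P\exp\big[-cN\alpha^{1+2\gamma}/(f\ln(1/f))\big]\ll e^{-C\tau}.
\]
So for $\Xi$ the vector $n(0)$ is within $\alpha^\gamma/2$ of
$\mathcal E$ with probability at least $\E\Pi/4$, as claimed.

\textit{Continuity in the Weight} --- Fix $w<1$, $\theta>0$ and a bound on
the cost. We show that, for $\zeta$ small enough, if $(n_0,q)$ explodes
at weight $(1+\zeta)w$, then $((1+\theta)n_0,q)$ explodes at weight $w$.
The cost increases by at most a factor $(1+\theta)^2$, so this is the
continuity that we used.

Choose $x_1$ with $w(x_1)>w$. By (\ref{vlow}) and convexity,
$\rho(S)\ge w(x_1)-C/S$. By (\ref{crit}) there are $S_0$ and $y_1>0$,
independent of $q$ and of small $\zeta$, such that the exploding solution
has $y>y_1$ for $S\ge S_0$. Let $r$ be the ratio of the second solution
to the exploding one. Then $r(0)=1+\theta$ and
\[
d\ln r/dS=w\,G\big(ry/(1+\zeta)\big)-(1+\zeta)\,w\,G(y).
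\]
The series for $G$ has positive coefficients, so $G(\lambda y)/G(y)$
increases with $y$ for $\lambda>1$. While $r\ge1+\theta/2$, and for small
$\zeta$, the right side is therefore nonnegative when $y\ge y_1$. When
$y<y_1$, which can only happen for $S<S_0$, it is at least
$-\zeta G(y_1)$. Hence $r$ never falls below $1+\theta/2$, and the second
solution explodes too.

\begin{thebibliography}{99}
\bibitem{hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).
\bibitem{ags} D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. Lett. \textbf{55}, 1530 (1985).
\bibitem{parisi} G. Parisi, J. Phys. A \textbf{19}, L617 (1986).
\bibitem{palimpsest} J.-P. Nadal, G. Toulouse, J.-P. Changeux and S. Dehaene, Europhys. Lett. \textbf{1}, 535 (1986); M. M\'ezard, J.-P. Nadal and G. Toulouse, J. Physique \textbf{47}, 1457 (1986).
\bibitem{vkk} J. L. van Hemmen, G. Keller and R. K\"uhn, Europhys. Lett. \textbf{5}, 663 (1988).
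\bibitem{lepre} A. Lepre, \emph{Thermodynamics of Forgetting in a Bounded Hopfield Network}, arXiv:2611.08258.
\bibitem{mrz} E. Marinari, S. Rossi and F. Zamponi, \emph{Dreaming improves memorization in a Hopfield model with bounded synaptic strength}, arXiv:2603.09384.
\bibitem{diluted} B. Derrida and J.-P. Nadal, J. Stat. Phys. \textbf{49}, 993 (1987); U. Pereira-Obilinovic, J. Aljadeff and N. Brunel, Phys. Rev. X \textbf{13}, 011009 (2023).
\bibitem{newman} C. M. Newman, Neural Networks \textbf{1}, 223 (1988).
\bibitem{komlos} J. Koml\'os and R. Paturi, Neural Networks \textbf{1}, 239 (1988).
\bibitem{marinari} E. Marinari, \emph{Forgetting Memories and their Attractiveness}, Neural Comput. \textbf{31}, 503 (2019), arXiv:1805.12368.
\bibitem{coolen} A. C. C. Coolen and Th. W. Ruijgrok, Phys. Rev. A \textbf{38}, 4253 (1988).
\bibitem{szarek} S. J. Szarek, Studia Math. \textbf{58}, 197 (1976).
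\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{mcdiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p. 148.
\bibitem{rv} M. Rudelson and R. Vershynin, Electron. Commun. Probab. \textbf{18}, no. 82 (2013), proof of Theorem 1.1.
\bibitem{freedman} D. A. Freedman, Ann. Probab. \textbf{3}, 100 (1975).
\end{thebibliography}

\end{document}
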